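\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\re{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\e{\varepsilon}
\def\ga{\gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\title[Palais-Smale sequences and approximate orbits]
{Palais-Smale sequences and approximate orbits
for convex lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Contreras' theorem that a failure of the
Palais-Smale condition for the free time action functional produces an
invariant measure in the energy level with zero action and zero homology.
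One degenerate case must be excluded from the original statement, as an
example shows.

The same lemma shortens the proof that almost every energy level of a convex
lagrangian on a closed manifold carries a periodic orbit, which we also give
in full.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives simpler proofs of the two central results of
Contreras~\cite{Con}. The first one describes how the free time action
functional can violate the Palais-Smale condition. The second one finds
periodic orbits on almost all energy levels. Both rest here on a single
observation: after a small correction of its momentum, an almost critical
curve is an approximate hamiltonian orbit whose energy is
\emph{uniformly} close to the prescribed value.

The part of~\cite{Con} about periodic orbits was simplified by
Abbondandolo~\cite{Abb} and extended in~\cite{As}, \cite{AB}; see~\cite{ABM}
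for the present state of that problem. The part about invariant measures
is left out of~\cite{Abb}, and we know of no proof of it other than the
original one.

\subsection{Critical energy values}

Let $M$ be a closed connected Riemannian manifold with $\dim M\ge2$, and let
$\pi:TM\to M$ be the projection. Let $L:TM\to\re$ be smooth and
\emph{convex}, meaning that $L_{vv}\ge a_0>0$ on $TM$. Its Euler-Lagrange flow
preserves the energy $E=L_v\cdot v-L$, which increases along each ray
$t\mapsto(x,tv)$, $t\ge 0$. We record a curve $y:[0,T]\to M$ as the pair
$(x,T)$, where $x(s)=y(sT)$. Its $(L+k)$-action is
$$
\cA_k(x,T)=T\int_0^1\big[L(x,\dot x/T)+k\big]\,ds .
$$
Ma\~n\'e's critical value $c_u=c_u(L)$ is the least $k$ such that $\cA_k\ge0$
on all contractible closed curves. Constant curves show that
$$
c_u\ge e_0:=\max_{x\in M}E(x,0).
$$
An invariant probability $\mu$ with compact support has \emph{zero homology}
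if $\int\omega_x(v)\,d\mu=0$ for all closed 1-forms $\omega$ on $M$.

\subsection{The Palais-Smale condition}

Suppose that $L$ is \emph{Riemannian at infinity}, that is,
$L=\frac12|v|^2$ outside a compact set. Let $\cH^1(M)$ be the manifold of
$H^1$ maps $[0,1]\to M$. In $\cH^1(M)\times\re^+$ consider the submanifolds
$\La_M$ of closed curves and $\Om_M(q_0,q_1)$ of curves from $q_0$ to $q_1$,
with the metric
\begin{equation}\label{metric}
\|(\xi,\alpha)\|^2_{(x,T)}
=\alpha^2+f(T)\,|\xi(0)|^2+g(T)\int_0^1\big|\tfrac{D}{ds}\xi\big|^2\,ds .
\end{equation}
Of the smooth positive weights $f$, $g$ we only ask that
\begin{equation}\label{weights}
f(T)\le C\,T^2,\qquad g(T)\le C\,(1+T)^{-2}
\end{equation}
for some constant $C$. This covers the metric of~\cite{Con}, in which
$f,g\le2$, $f=g=T^2$ for $T\le1$, and $f=1$, $g=e^{-4T^2}/T$ for $T\ge10$.

A \emph{Palais-Smale sequence} is a sequence in one connected component of
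$\La_M$ or $\Om_M(q_0,q_1)$ along which $\cA_k$ is bounded and
$\|d\cA_k\|\to0$. The \emph{Palais-Smale condition} holds if all such
sequences have convergent subsequences.

\begin{MainThm}\label{A}
Let $L$ be Riemannian at infinity. Let $(x_n,T_n)$ be a Palais-Smale sequence
for $\cA_k$ in $\La_M$ or $\Om_M(q_0,q_1)$ with no convergent subsequence.
Exclude the following case:
\begin{itemize}
\item[$(*)$] the space is $\Om_M(q_0,q_0)$, $T_n\to0$, and $(q_0,0)$ is a
point of energy $k$ which is not an equilibrium.
\end{itemize}
Then some connected component of $E^{-1}\{k\}$ supports an invariant Borel
probability $\mu$ with zero homology and $\int(L+k)\,d\mu=0$.
\end{MainThm}

This is~\cite[Theorem A]{Con}, for a larger class of metrics. The case $(*)$
is not excluded there, but it has to be: Appendix~\ref{ex1} shows that it
occurs and that the conclusion can then be false. It does not arise on
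$\La_M$, nor for $q_0\ne q_1$, nor for $k>e_0$.

Here is the idea of the proof. The momentum $p$ of an $H^1$ curve $x$ is only
in $L^2$, so the energy of $(x,p)$ admits no pointwise bound. The classical
argument of du Bois-Reymond splits it as $p=P+r$, with $P$ absolutely
continuous and $r$ controlled in $L^2$ by $\|d\cA_k\|$. This splitting is
already in~\cite[\S3]{Con}. There it is used to compare $(x,p)$ with a true
orbit over the whole time interval. That requires smoothing, estimates on
Jacobi fields and curvature, the removal of a set of bad times, and a
Gronwall inequality whose growth is absorbed by the weight $e^{-4T^2}$.

We follow the curve $(x,P)$ instead and compare it with no orbit. It solves
Hamilton's equations up to an error $O(|r|)$. If $H$ is the hamiltonian, then
$\sqrt{H+\mathrm{const}}$ is a first integral with bounded gradient, so it is
almost constant along $(x,P)$. This confines the curve to a compact set.
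The cases $T_n\to0$, $T_n\to T>0$ and $T_n\to\infty$, which have three
separate proofs in~\cite[Propositions 3.8, 3.12, 3.13]{Con}, then follow from
one integration, the Arzel\`a-Ascoli theorem and the averaging argument of
Krylov and Bogolyubov, respectively.

\subsection{Loops and closed orbits}

The next result contains~\cite[Theorem D]{Con}. The positivity of the action
for $k<e_0$ was added in~\cite{Abb}.

\begin{MainThm}\label{B}
Let $L$ be a convex lagrangian.
\begin{itemize}
\item[(a)] There is a non-constant periodic orbit of energy $k$ for every
$k>c_u$ and for almost every $k\in\,]\min E,c_u[$. In the second range it is
contractible and has positive $(L+k)$-action.
\item[(b)] Given $q_0\in M$, there is a non-constant solution of energy $k$ in
$\Om_M(q_0,q_0)$ for every $k>c_u$ and for almost every
$k\in\,]E(q_0,0),c_u[$.
\item[(c)] If $L$ is Riemannian at infinity, the conclusions of {\rm(a)} and
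{\rm(b)} hold at each $k$ of these intervals for which $\cA_k$ satisfies the
Palais-Smale condition on the corresponding space.
\end{itemize}
\end{MainThm}

The scheme of the proof is that of~\cite{Con} and~\cite{Abb}. It combines
Struwe's monotonicity argument~\cite{Str} with the throwing out of cycles of
Novikov and Ta\u{\i}manov~\cite{Tai}. As in~\cite{Abb}, no symplectic capacity
is needed. The savings are in the steps. Compactness takes three lines and
uses neither charts of the loop space nor weak convergence
(compare~\cite[Lemma 5.3]{Abb}). The cycle is thrown out by an explicit
formula. A single minimax class serves for all energies below $c_u$, whether
above or below $e_0$, and the same construction serves for based loops.

\subsection{Contact type energy levels}

Let $\Sigma\subset T^*M$ be the image of $E^{-1}\{k\}$ under the Legendre
transform, $X$ the hamiltonian vector field and $\Theta=p\,dx$. The level has
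\emph{contact type} if there is a 1-form $\lambda$ on $\Sigma$ such that
$d\lambda=d\Theta|_\Sigma$ and $\lambda(X)$ never vanishes. As in~\cite{Con},
Theorem~\ref{A} has the following consequence.

\begin{MainCor}\label{C}
Let $L$ be Riemannian at infinity. Suppose that $\Sigma$ has contact type and
that $\pi_*:H_1(\Sigma,\re)\to H_1(M,\re)$ is injective. Then $\cA_k$
satisfies the Palais-Smale condition on $\La_M$, and also on
$\Om_M(q_0,q_1)$ unless $q_0=q_1$ and $E(q_0,0)=k$. The map $\pi_*$ is
injective whenever $k>e_0$ and $M\ne\mathbb T^2$.
\end{MainCor}

In~\cite{Con} the conclusion is also asserted for all contact type levels with
$k<e_0$. Appendix~\ref{ex2} shows that the hypothesis on $\pi_*$ cannot be
dropped in that range.

\medskip

Section~\ref{sAF} lists the standard facts that we use. Theorem~\ref{A} is
proved in Section~\ref{sPS} and Corollary~\ref{C} in Section~\ref{sEL}.
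Sections~\ref{sMP}--\ref{sLC} prove Theorem~\ref{B}. No result of~\cite{Con}
is assumed.

\section{The space of curves and the hamiltonian}\label{sAF}

Embed $M$ isometrically in $\re^N$, so that $TM\subset\re^{2N}$. Until
Section~\ref{sLC}, $L$ is Riemannian at infinity. The letter $C$ denotes
constants which do not depend on the curve, and $\|\cdot\|_2$ is the norm of
$L^2([0,1])$.

The manifold $\cH^1(M)$ is complete for its usual metric and has the topology
induced by $H^1([0,1],\re^N)$. Where $T$ is confined to a compact subinterval
of $\re^+$, the metric~\eqref{metric} is uniformly equivalent to the product
metric. The functional $\cA_k$ is differentiable, with locally Lipschitz
derivative (see~\cite{AS}, \cite[\S\S2, 3]{Abb}, \cite[\S2]{As}) given by
\begin{equation}\label{deriv}
d\cA_k(\eta,\beta)=\int_0^1\Big[T\langle\nabla_xL,\eta\rangle
+\big\langle\nabla_vL,\tfrac{D}{ds}\eta\big\rangle\Big]ds
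+\beta\int_0^1(k-E)\,ds .
\end{equation}
Here $\nabla_x$ and $\nabla_v$ are the horizontal and vertical gradients for
the Levi-Civita connection, and all functions are evaluated at $(x,\dot x/T)$.

Identify $T^*M$ with $TM$ and let
$H(x,p)=\max_v\,[\langle p,v\rangle-L(x,v)]$. If $p=\nabla_vL(x,v)$, then
$$
v=\nabla_pH(x,p),\qquad \nabla_xL(x,v)=-\nabla_xH(x,p),\qquad E(x,v)=H(x,p).
$$
The velocity of a curve $(x,p)$ in $TM$ has horizontal and vertical components
$(\dot x,\frac{D}{ds}p)$, and its Sasaki norm is the norm of this pair.
The hamiltonian vector field has components
$$
X=(\nabla_pH,-\nabla_xH).
$$
It satisfies $dH(X)=0$, and the Legendre transform conjugates its flow
$\psi_t$ to the Euler-Lagrange flow. Outside a compact set $H=\frac12|p|^2$
and $X=(p,0)$. Therefore the components of $X$ are Lipschitz in $p$, uniformly
in $x$.

\section{The Palais-Smale condition}\label{sPS}

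\begin{proof}[\bf Proof of Theorem~\ref{A}]
By Proposition~\ref{Tfin} below, $T_n$ has no accumulation point in
$]0,\infty[$. If $T_n$ is unbounded, apply Proposition~\ref{Tinf} to a
subsequence. Otherwise $T_n\to0$. Since $(*)$ is excluded,
Proposition~\ref{T0} gives an equilibrium $(q,0)$ of energy $k$. The Dirac
measure at this point is invariant and has zero homology, and
$L(q,0)+k=k-E(q,0)=0$.
\end{proof}

\subsection{Approximate orbits}

\begin{Lemma}\label{key}
Let $(x_n,T_n)$ be a sequence in $\La_M$ or $\Om_M(q_0,q_1)$ along which
$\|d\cA_k\|\to0$. Then there are absolutely continuous curves
$z_n=(x_n,P_n):[0,1]\to TM$ such that
\begin{itemize}
\item[(i)] $\dot z_n=T_n\,\big(X(z_n)+w_n\big)$ with $\|w_n\|_2\to0$;
\item[(ii)] $H\circ z_n\to k$ uniformly;
\item[(iii)] in the case of $\La_M$, $\;|P_n(1)-P_n(0)|/T_n\to0$.
\end{itemize}
\end{Lemma}

\begin{proof}
We omit the index $n$. Let $(\xi,\alpha)$ be the gradient of $\cA_k$ at
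$(x,T)$ and let $\e$ be its norm. Put
$$
p=\nabla_vL(x,\dot x/T),\qquad r=g(T)\,\tfrac{D}{ds}\xi,\qquad
P=p-r,\qquad z=(x,P).
$$
By~\eqref{metric} and~\eqref{weights},
\begin{equation}\label{small}
|\alpha|\le\e,\qquad
\|r\|_2\le\sqrt{g(T)}\,\e\le\frac{C\e}{1+T},\qquad
f(T)\,|\xi(0)|\le\sqrt{f(T)}\,\e\le C\e T .
\end{equation}
By~\eqref{deriv}, the definition of the gradient says that
$\int_0^1H(x,p)\,ds=k-\alpha$ and that
$$
\int_0^1\Big[\big\langle P,\tfrac{D}{ds}\eta\big\rangle
-T\langle\nabla_xH(x,p),\eta\rangle\Big]ds
=f(T)\,\langle\xi(0),\eta(0)\rangle
$$
for all admissible variations $\eta$. Take $\eta(0)=\eta(1)=0$ and write this
identity in a parallel frame along $x$. It shows that $P$, modified on a null
set, is absolutely continuous with
$$
\tfrac{D}{ds}P=-T\,\nabla_xH(x,p).
$$
On $\La_M$ the vector $\eta(0)=\eta(1)$ is arbitrary, so integration by parts
gives $P(1)-P(0)=f(T)\,\xi(0)$. With~\eqref{small} this proves (iii).

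We also have $\dot x=T\,\nabla_pH(x,p)$. Thus $\dot z/T$ has the same
components as $X(x,p)$. These are Lipschitz in $p$, so $w=\dot z/T-X(z)$
satisfies $|w|\le C|r|$. This proves (i).

Choose $b$ with $H+b\ge1$ and let $h=\sqrt{H+b}$. Then $dh(X)=0$, and $dh$ is
bounded because $H=\frac12|p|^2$ at infinity. Hence
$$
\max h\circ z-\min h\circ z\le\int_0^1|dh(\dot z)|\,ds
=T\int_0^1|dh(w)|\,ds\le CT\,\|r\|_2\le C\e .
$$
So the positive function $h\circ z$ is everywhere within $C\e$ of its $L^2$
norm. Since $|h(z)-h(x,p)|\le C|r|$, this norm is within $C\e$ of
$\|h(x,p)\|_2=\sqrt{k-\alpha+b}$. This proves (ii).
\end{proof}

At a critical point $\e=0$. The proof then shows that $t\mapsto z(t/T)$ is an
orbit of energy $k$, which is periodic in the case of $\La_M$.

\subsection{Palais-Smale sequences}

Let $(x_n,T_n)$ be a Palais-Smale sequence and let $z_n$ be given by
Lemma~\ref{key}. By (ii) all the $z_n$ lie in one compact subset of $TM$. There
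$X$ is bounded and the Sasaki norm is equivalent to the euclidean one. So we
may read (i) as an equation in $\re^{2N}$.

\begin{Proposition}\label{T0}
If $T_n\to0$, a subsequence of $x_n$ converges uniformly to a point $q$ with
$E(q,0)=k$. In the case of $\Om_M(q_0,q_1)$ we have $q_0=q_1=q$. In the case
of $\La_M$ the point $(q,0)$ is an equilibrium.
\end{Proposition}

\begin{proof}
By (i), $\|\dot z_n\|_2\to0$. So a subsequence of $z_n$ converges uniformly to
a point $z=(q,p)$, and $H(z)=k$ by (ii). In the case of $\Om_M(q_0,q_1)$ this
forces $q_0=q_1=q$. Thus $x_n(0)=x_n(1)$ in both cases. Integrating (i),
$$
\frac{z_n(1)-z_n(0)}{T_n}\longrightarrow X(z).
$$
The first $N$ coordinates give $\nabla_pH(z)=0$, so $z$ is the Legendre
transform of $(q,0)$. On $\La_M$, item (iii) gives $X(z)=0$.
\end{proof}

\begin{Proposition}\label{Tfin}
If $T_n\to T\in\,]0,\infty[$, then $(x_n,T_n)$ has a convergent subsequence.
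\end{Proposition}

\begin{proof}
By (i), $\dot z_n$ is bounded in $L^2$. By the Arzel\`a-Ascoli theorem a
subsequence of $z_n$ converges uniformly to a curve $z$. By (i) again,
$\dot z_n\to T\,X(z)$ in $L^2$. So $z_n$, and with it $x_n$, converges
in $H^1$.
\end{proof}

\begin{Proposition}\label{Tinf}
If $T_n\to\infty$, there is a measure $\mu$ as in Theorem~\ref{A}.
\end{Proposition}

\begin{proof}
Let $\nu_n$ be the image of the Lebesgue measure of $[0,1]$ under $z_n$. Along
a subsequence, $\nu_n$ converges weakly to a probability $\nu$, and the
connected sets $z_n([0,1])$ converge in the Hausdorff metric. Their limit is
connected, contains the support of $\nu$, and lies in $H^{-1}\{k\}$ by (ii).
For any smooth $F:TM\to\re$, item (i) gives
$$
\int dF(X)\,d\nu=\lim_n\frac1{T_n}\int_0^1dF(\dot z_n)\,ds
=\lim_n\frac{F(z_n(1))-F(z_n(0))}{T_n}=0 .
$$
Applied to $F\circ\psi_t$, this says that
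$\frac{d}{dt}\int F\circ\psi_t\,d\nu=0$. So $\nu$ is invariant. Its image
$\mu$ under $(x,p)\mapsto(x,\nabla_pH(x,p))$ is invariant under the
Euler-Lagrange flow and is supported in a connected component of $E^{-1}\{k\}$.

Let $G:TM\to\re$ be either $L+k$ or a closed 1-form $\omega$. Then
$$
|G(x,v)-G(x,v')|\le C\,(1+|v|+|v'|)\,|v-v'| .
$$
The functions $\nabla_pH(z_n)$ are uniformly bounded, and
$\dot x_n/T_n-\nabla_pH(z_n)\to0$ in $L^2$ by (i). Hence
$$
\int G\,d\mu=\lim_n\int_0^1G\big(x_n,\nabla_pH(z_n)\big)\,ds
=\lim_n\int_0^1G(x_n,\dot x_n/T_n)\,ds .
$$
The last integral equals $\frac1{T_n}\cA_k(x_n,T_n)$ or
$\frac1{T_n}\int_{x_n}\omega$. The action is bounded, and $\int_{x_n}\omega$
does not depend on $n$ because the $x_n$ are homotopic. So the limit is zero
in both cases.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{High energy levels and contact type levels}\label{sEL}

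The two arguments of this section are those
of~\cite[Lemmas 4.2 and 10.1]{Con}. We write $*$ for concatenation, under
which durations and actions add, and $\bar\ga$ for the reverse of a
curve $\ga$.

\begin{Lemma}\label{high}
If $k>c_u$, then on each component of $\La_M$ or $\Om_M(q_0,q_1)$ the
functional $\cA_k$ is bounded below and satisfies the Palais-Smale condition.
\end{Lemma}

\begin{proof}
Fix $\ga_0$ in the component and let $\ga$ be any other element of it. In
$\Om_M(q_0,q_1)$ the loop $\ga*\bar\ga_0$ is contractible, so
$\cA_{c_u}(\ga)\ge-\cA_{c_u}(\bar\ga_0)$. In $\La_M$ there is a path $\beta$
such that $\beta*\ga^m*\bar\beta*\bar\ga_0^{\,m}$ is contractible for all $m$.
Dividing its action by $m\to\infty$ gives the same inequality.

Since $\cA_k=\cA_{c_u}+(k-c_u)\,T$, it follows that $\cA_k$ is bounded below
and that $T_n$ is bounded along Palais-Smale sequences. As $k>e_0$,
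Proposition~\ref{T0} keeps $T_n$ away from zero. Now apply
Proposition~\ref{Tfin}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{C}]
Suppose that the condition fails. Let $\mu$ be given by Theorem~\ref{A} and
let $\nu$ be the corresponding measure on $\Sigma$. The form $\lambda-\Theta$
is closed and $\pi^*:H^1(M,\re)\to H^1(\Sigma,\re)$ is onto. So
$\lambda=\Theta+\pi^*\omega+dF$ for some closed form $\omega$ on $M$ and some
function $F$. Since $\Theta(X)=L_v\cdot v=L+k$ on the energy level,
$$
\int\lambda(X)\,d\nu=\int(L+k)\,d\mu+\int\omega\,d\mu+\int dF(X)\,d\nu=0 .
$$
This is impossible, because $\lambda(X)$ has a constant sign on the component
which supports $\nu$.

If $k>e_0$, then $\Sigma$ is isomorphic to the unit tangent bundle, and
$\ker\pi_*$ is the image of the first homology of a fiber. It vanishes if
$\dim M\ge3$. On a surface other than $\mathbb T^2$ it vanishes too, because
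the class of the fiber is annihilated by $\chi(M)\ne0$ if $M$ is orientable,
and by $2$ if it is not.
\end{proof}

\section{The mountain pass geometry}\label{sMP}

The first lemma is the barrier of~\cite[\S5]{Con}.

\begin{Lemma}\label{barrier}
Let $Z\subset M$ be a compact set on which $E(\cdot,0)<k$. For every small
$\ell>0$ there is $a>0$ such that $\cA_k\ge a$ on all loops of length $\ell$
based at a point of $Z$.
\end{Lemma}

\begin{proof}
Let $\theta(x)=\nabla_vL(x,0)\in\re^N$. There is $b>0$ such that, for all $x$
near $Z$ and all $v$,
$$
L(x,v)+k\ge\langle\theta(x),v\rangle+\tfrac12a_0|v|^2+k-E(x,0)
\ge\langle\theta(x),v\rangle+b\,|v| .
$$
On a loop of length $\ell$, the integral
$\int\langle\theta(x),\dot x\rangle\,ds
=\int\langle\theta(x)-\theta(x(0)),\dot x\rangle\,ds$
has modulus at most $C\ell^2$. Take $a=b\,\ell-C\ell^2$.
\end{proof}

In the next lemma we allow curves of duration zero, whose action is zero. We
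topologize the curves $y:[0,T]\to M$ by the data $(T,y(0),\dot y)$, with
$\dot y\in L^2(\re,\re^N)$ extended by zero. Affine changes of the variable
act continuously on $L^2$. Hence concatenation and reversal are continuous,
and for $T>0$ we recover the topology of $\cH^1(M)\times\re^+$.

The statement is a form of Ta\u{\i}manov's theorem~\cite{Tai}. The device of
creating one loop at a time is due to Bangert~\cite{Ban}.

\begin{Lemma}\label{throw}
If $k<c_u$, there is a continuous family of loops $W(x,s)$,
$(x,s)\in M\times[0,1]$, such that $W(x,s)$ is based at $x$, $W(x,0)$ has
duration zero, and
$$
\cA_k(W(x,1))\le0,\qquad\length W(x,1)\ge1 .
$$
\end{Lemma}

\begin{proof}
There is a contractible loop $\sigma$ with $\cA_k(\sigma)=-b<0$. After a
perturbation it has length $d>0$. Let $o$ be its base point. Join the loop of
duration zero at $o$ to $\sigma$ by a path $\sigma_t$, $t\in[0,1]$, of loops
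based at $o$. Extend it to all $t\ge0$ by $\sigma_{t+1}=\sigma*\sigma_t$.

Take a partition of unity $\chi_1,\dots,\chi_m$ on $M$, with $\chi_i$ supported
in the interior of a closed ball $B_i$. Choose paths $\ga_{i,x}:[0,1]\to M$
from $x$ to $o$ which depend continuously on $x\in B_i$. For $0\le t\le1$ let
$\beta_i(x,t)$ be $\ga_{i,x}|_{[0,t]}$ followed by its reverse. For $t\ge1$ let
$$
\beta_i(x,t)=\ga_{i,x}*\sigma_{t-1}*\bar\ga_{i,x}.
$$
The loop $\beta_i(x,0)$ has duration zero, and as such it is defined for all
$x\in M$. The loop $\beta_i(x,t)$ has action at most $C-bt$ and length at
least $(t-2)\,d$. Put
$$
W(x,s)=\beta_1\big(x,sR\chi_1(x)\big)*\dots*\beta_m\big(x,sR\chi_m(x)\big).
$$
Since $\sum\chi_i=1$, the loop $W(x,1)$ has action at most $mC-bR$ and length
at least $(R-2m)\,d$. Take $R$ large.
\end{proof}

\section{A minimax principle}\label{sMM}

Let $\cN$ be a component of $\La_M$ or of $\Om_M(q_0,q_0)$. Let $K$ be a
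compact space, $K_0\subset K$ a closed subset and $u_0:K\to\cN$ a continuous
map. Let $\Gamma$ be the set of maps $K\to\cN$ homotopic to $u_0$ relative to
$K_0$. The function
$$
c(k)=\inf_{u\in\Gamma}\,\max_K\,\cA_k\circ u
$$
is non-decreasing.

\begin{Proposition}\label{minimax}
Suppose that $c(k)$ is finite, that $\cA_k\circ u_0<c(k)$ on $K_0$, and that
$c(k)>0$ if $\cN$ consists of contractible loops. If $\cA_k$ satisfies the
Palais-Smale condition, or if $c$ is differentiable at $k$, then $c(k)$ is a
critical value of $\cA_k$ on $\cN$.
\end{Proposition}

\begin{proof}
Choose $b<c(k)$ such that $\cA_k\circ u_0<b$ on $K_0$, with $b>0$ in the
contractible case. The functions $E-L$ and $E-\frac12|v|^2$ are bounded.
So~\eqref{deriv} gives, as in~\cite[\S3]{Abb},
$$
\frac{\partial\cA_k}{\partial T}
\le C-\max\Big\{\frac{\cA_k(x,T)}{T},\,\frac{\length(x)^2}{2T^2}\Big\}.
$$
The lengths of non-contractible loops are bounded away from zero. Hence in
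both cases there is $\tau>0$ such that
\begin{equation}\label{push}
\partial\cA_k/\partial T\le-1\qquad\text{where }\cA_k\ge b\text{ and }T\le\tau .
\end{equation}

Let $\chi:\re\to[0,1]$ be smooth, equal to $0$ on $]-\infty,b]$ and to $1$ on
$[c(k),\infty[$. Let $\Phi_t$ be the flow of $-\chi(\cA_k)\nabla\cA_k$. Its
non-constant flow lines stay in $\{\cA_k>b\}$. By the Cauchy-Schwarz
inequality, the length of the flow line from $\ga$ to $\Phi_t\ga$ is at most
\begin{equation}\label{len}
\sqrt{t\,\big(\cA_k(\ga)-\cA_k(\Phi_t\ga)\big)} .
\end{equation}
In finite time, therefore, the length is finite and $T$ stays bounded.
By~\eqref{push}, $T$ also stays away from zero. Thus $\Phi_t$ is defined for
all $t\ge0$, and $\Phi_1\circ u\in\Gamma$ for all $u\in\Gamma$.

Take any $u_n\in\Gamma$ with $\max\cA_k\circ u_n\to c(k)$. There is
$\ga_n\in u_n(K)$ with $\cA_k(\Phi_1\ga_n)\ge c(k)$. Along this flow line
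$\cA_k\ge c(k)$ and $\chi=1$, so
$$
\int_0^1\|\nabla\cA_k(\Phi_t\ga_n)\|^2\,dt
=\cA_k(\ga_n)-\cA_k(\Phi_1\ga_n)\longrightarrow0 .
$$
Hence there are $t_n\in[0,1]$ such that $\ga_n'=\Phi_{t_n}\ga_n$ is a
Palais-Smale sequence with $\cA_k(\ga_n')\to c(k)$. If the Palais-Smale
condition holds, we are done.

If $c'(k)$ exists, we follow Struwe~\cite{Str}. Put $S=c'(k)+1$. For large $n$
we can choose $u_n$ with $\max\cA_{k+1/n}\circ u_n\le c(k)+S/n$. Since
$\cA_k(\ga_n)\ge c(k)$, the duration of $\ga_n$ is
$$
T(\ga_n)=n\,\big(\cA_{k+1/n}(\ga_n)-\cA_k(\ga_n)\big)\le S .
$$
By~\eqref{push} and~\eqref{len}, $\tau\le T(\ga_n')\le S+1$ for large $n$. By
Proposition~\ref{Tfin}, a subsequence of $\ga'_n$ converges. Its limit is a
critical point with action $c(k)$.
\end{proof}

\section{Loops and closed orbits}\label{sLC}

We use two published facts, only to normalize $L$ at infinity. Given a convex
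$L$ and $\kappa\in\re$, some convex lagrangian which is Riemannian at infinity
agrees with $L$ on $\{E\le\kappa\}$ \cite[Proposition 18]{CIPP2}. Also,
$c_u=\inf_u\sup_xH(x,d_xu)$, where $u$ ranges over the smooth functions on the
universal cover and $H$ is lifted to it \cite[Theorem A]{CIPP1}.

\begin{proof}[\bf Proof of Theorem~\ref{B}]
For $\kappa>c_u$ the modification above changes neither the sublevels of $E$
and $H$ below $\kappa$ nor the flow on them. By the formula, it does not
change $c_u$. Since $\kappa$ is arbitrary, we may assume that $L$ is
Riemannian at infinity.

For (a) we work in $\La_M$, choose $q$ with $E(q,0)=\min E$, and set $Q=M$.
For (b) we work in $\Om_M(q_0,q_0)$ and set $q=q_0$ and $Q=\{q\}$.

\smallskip
\emph{Energies below $c_u$.} Let $[k_1,k_2]\subset\,]E(q,0),c_u[$. Take
$\ell<1$ and $a$ from Lemma~\ref{barrier} for $Z=\{q\}$ and $k_1$. Take $W$
from Lemma~\ref{throw} for $k_2$. Let $K=Q\times[0,1]$ and
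$K_0=Q\times\{0,1\}$. Let $u_0(x,s)$ rest at $x$ for a time $\delta>0$ and then
follow $W(x,s)$. If $\delta$ is small, then $\cA_{k_2}\circ u_0<a$ on $K_0$.

For $u\in\Gamma$ consider the map
$$
K\to K,\qquad(x,s)\mapsto
\big(\text{base point of }u(x,s),\ \min\{1,\length u(x,s)\}\big).
$$
It is the identity on the boundary $K_0$ of the compact connected manifold
$K$. So it has degree one modulo $2$, and it is onto. In particular it takes
the value $(q,\ell)$. By Lemma~\ref{barrier},
$$
c(k)\ge a>\max_{K_0}\cA_k\circ u_0\qquad\text{for all }k\in[k_1,k_2].
$$
The monotone function $c$ is differentiable almost everywhere. So
Proposition~\ref{minimax} applies at almost every $k\in[k_1,k_2]$, and also at
every such $k$ where the Palais-Smale condition holds. It gives a contractible
solution with energy $k$ and action $c(k)>0$. This solution is not constant,
because an equilibrium of energy $k$ has zero action. Countably many intervals
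$[k_1,k_2]$ cover $]E(q,0),c_u[$. This proves (c), and also (a) and (b) in
this range.

\smallskip
\emph{Energies above $c_u$.} Here the Palais-Smale condition holds by
Lemma~\ref{high}, and no constant curve has energy $k$. If $\pi_1(M)\ne0$,
apply Proposition~\ref{minimax} to a non-contractible component, with $K$ a
point and $K_0=\emptyset$. The value $c(k)$ is finite by Lemma~\ref{high}.

If $\pi_1(M)=0$ we argue as Lyusternik and Fet~\cite{LF}. A closed manifold is
not contractible, so $\pi_j(M)\ne0$ for some $j\ge2$. Take $\ell$, smaller
than the injectivity radius, and $a$ from Lemma~\ref{barrier} for $Z=M$. A
smooth representative of a non-zero class of $\pi_j(M,q)$ is a family $u_0$ of
loops based at $q$. It is parametrized by $K=[0,1]^{j-1}$ and consists of
constant loops on $K_0=\partial K$. Give all these loops a common duration, so
small that $\cA_k\circ u_0<a$ on $K_0$.

Suppose that some $u\in\Gamma$ contains no loop of length $\ell$. As $K$ is
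connected, all its loops are shorter than $\ell$, and they shrink to their
base points along geodesics. The base points of $u$ form a map $K\to M$ which
is homotopic relative to $K_0$ to that of $u_0$, namely to the constant $q$.
Thus $u_0$ is trivial in $\pi_{j-1}$ of the free loop space. But
$\pi_j(M,q)$ injects into that group, because the base point fibration has the
constant loops as a section. This contradiction shows that $c(k)\ge a$, and
Proposition~\ref{minimax} applies.
\end{proof}

\appendix

\section{The exceptional case in Theorem~\ref{A}}\label{ex1}

On the unit sphere $S^2\subset\re^3$ let $V(x)=x_3^2$. The number $k=\frac12$
is a regular value of $V$. Let $L=\frac12|v|^2-V$, modified at high energies
so that it is Riemannian at infinity. Let $q_0$ have latitude $\pi/4$, so that
$E(q_0,0)=k$.

Along a meridian the latitude obeys $\ddot\vartheta=-\sin2\vartheta$. The orbit
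which leaves $q_0$ northwards with small speed $\delta$ falls back to $q_0$
after a time $T\sim2\delta$, and its energy is $k+\delta^2/2$.
By~\eqref{deriv}, the derivative of $\cA_k$ on $\Om_M(q_0,q_0)$ has norm
$\delta^2/2$ at this curve. The action tends to zero with $\delta$. Letting
$\delta\to0$ we obtain a Palais-Smale sequence with $T_n\to0$, which therefore
has no convergent subsequence.

On the energy level, $L+k=|v|^2$. An invariant probability there with zero
action would be supported on the zero section, hence on equilibria. There are
none with energy $k$. So the case $(*)$ must be excluded.

The step of~\cite{Con} which fails for this sequence is the proof of
Proposition~3.8(ii). It discards a term of order $\length(x_n)/T_n^2$, and
here this ratio tends to $\frac14$. On $\La_M$ the conclusion of that
proposition is correct, by Proposition~\ref{T0}.

\section{A contact type level without the Palais-Smale condition}\label{ex2}

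Keep $M=S^2$, $V$ and $k=\frac12<e_0$ as above. Let $\omega$ be a 1-form on
$S^2$ equal to the differential of the longitude near the annulus
$\{V\le k\}$. Let $L=\frac12|v|^2-V-\omega(v)$, again modified at high
energies.

Over the annulus the translation $p\mapsto p+\omega$ is symplectic. It carries
$\Sigma$ to the level $\frac12|p|^2+V=k$. On that level the form
$\lambda=\Theta-\delta\,d\langle p,\nabla V\rangle$ satisfies
$$
\lambda(X)=|p|^2-\delta\,\mathrm{Hess}\,V(p,p)+\delta\,|\nabla V|^2>0
$$
for small $\delta>0$. So $\Sigma$ has contact type.

The equator, run eastwards at unit speed, is a periodic orbit of energy $k$
along which $L+k=0$. Its iterates are critical points with zero action and
unbounded periods in the connected space $\La_{S^2}$. Hence the Palais-Smale
condition fails.

\end{document}
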